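\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\p{\partial}
\def\bp{\overline{\partial}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The web of non-Kähler Calabi-Yau threefolds is disconnected}
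\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that simply connected compact complex threefolds with trivial canonical bundle cannot all be joined by deformations and conifold transitions. The resulting web has infinitely many components containing Chern-Ricci flat balanced threefolds that solve the Hull-Strominger system. The main step is to prove that a class of principal elliptic bundles over K3 surfaces is closed under arbitrary smooth deformations, with no assumption on the limit fibres. We also find infinitely many components containing $\p\bp$-threefolds with fundamental group $\Z_2$.
\end{abstract}

\maketitle

\section{Introduction}

A large part of the interest in special hermitian metrics on non-Kähler manifolds comes from the problem of classifying \textit{Calabi-Yau threefolds}, by which we mean compact connected complex threefolds with holomorphically trivial canonical bundle. Contracting disjoint $(-1,-1)$-curves and smoothing the resulting nodes turns one such threefold into another (see \cite{F}). This is a \textit{conifold transition}, and it changes the topology and often destroys the Kähler condition. Reid suggested in \cite{R} that the moduli spaces of projective Calabi-Yau threefolds may become connected once these transitions are allowed, a proposal known as \textit{Reid's Fantasy}.

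The search for metrics on the threefolds of this larger web has led to balanced metrics (\cite{M}), i.e. those with $d\omega^2=0$, and to the Hull-Strominger system. Fu, Li and Yau constructed balanced metrics after conifold transitions in \cite{FLY}, and Collins, Picard and Yau added Hermite-Einstein metrics on the tangent bundle in \cite{CPY}. With the same motivation, Giusti and Spotti obtained in \cite{GS} Chern-Ricci flat balanced metrics on crepant resolutions of non-Kähler orbifolds, under a non-degeneracy assumption. Behind this programme lies the question of whether all Calabi-Yau threefolds, Kähler or not, are connected by conifold transitions, which is stated as a key open question in the introduction of \cite{FGF}. The fundamental group is preserved by the transitions, so it has to be fixed, and the basic case is the simply connected one (see the survey \cite{Co}). In this paper we answer the question in the negative.

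Let us fix the terminology. A \textit{smooth family} is a proper smooth holomorphic map with connected fibres onto a connected reduced complex space. A \textit{conifold transition} from $\hat X$ to $X$ consists of:
\begin{itemize}
\item a compact connected threefold $X_0$ with trivial dualizing sheaf, whose singular set is a non-empty finite set of ordinary double points;
\item a small resolution $\hat X\to X_0$;
\item a proper flat family over the disc with central fibre $X_0$, whose other fibres are smooth and include $X$.
\end{itemize}
Two threefolds are \textit{linked} if they are joined by a finite chain in which consecutive terms are fibres of the same smooth family, or differ by a conifold transition in either direction, or differ by a flop of $(-1,-1)$-curves. No metric or cohomological condition is imposed along the chain. Our main result is the following.

\begin{theorem}\label{main}
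There are infinitely many simply connected Calabi-Yau threefolds $X_k$, all diffeomorphic to $20(S^2\times S^4)\#21(S^3\times S^3)$, such that:
\begin{itemize}
\item[(i)] no two of them are linked;
\item[(ii)] none of them is linked to a Kähler threefold, or to a connected sum of copies of $S^3\times S^3$;
\item[(iii)] each of them carries a Chern-Ricci flat balanced metric and a solution of the Hull-Strominger system.
\end{itemize}
\end{theorem}

The threefolds $X_k$ are well known. They are among the principal elliptic bundles over K3 surfaces of Goldstein and Prokushkin \cite{GP}, on which the Hull-Strominger system was solved by Fu and Yau \cite{FuY} and, in the form used in \cite{GS}, by Garcia-Fernandez \cite{GF}. Part (iii) is due to these authors. What is new is the control of everything that is linked to these manifolds. Let $\cE_d$ be the class of holomorphic principal elliptic bundles over K3 surfaces whose two Euler classes span a primitive negative definite lattice of rank two and discriminant $d$.

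\begin{theorem}\label{closed}
\begin{itemize}
\item[(i)] If one fibre of a smooth family belongs to $\cE_d$, then all its fibres do.
\item[(ii)] A threefold in $\cE_d$ contains no $(-1,-1)$-curve, and it does not occur on either side of a conifold transition.
\end{itemize}
\end{theorem}

Small deformations of principal torus bundles are understood by the work of Höfer \cite{Ho} and Catanese \cite[Proposition 4.2]{Ca}, and Catanese also proved that every deformation in the large of a complex torus is a complex torus. The difficulty in (i) lies in the limits: the elliptic fibres are homologous to zero, so their area has no cohomological bound. We show that the periods of the vector field generating the fibres extend meromorphically along a disc, and that they are dominated by the degree of a Kähler class of the K3 surface with respect to a Gauduchon metric. This degree has the form $\re(t^{-N}g(t))$ with $g$ smooth, so its averages on small circles are bounded. Since it has constant sign, there can be no pole.

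The use of a family of Gauduchon metrics to control deformation limits goes back to Popovici \cite{P}. For limits of Kähler manifolds with vanishing first Chern class see the recent papers \cite{Li} and \cite{LS}; in the latter, energies of holomorphic maps are bounded by means of a strongly Gauduchon metric on the central fibre. In our setting no fibre is Kähler, and nothing is assumed about the central one. We also recall that Fine and Panov \cite{FP} found infinitely many distinct Calabi-Yau structures on one simply connected $6$-manifold, which does not by itself separate components of the web.

The threefolds in $\cE_d$ carry a holomorphic $2$-form and do not satisfy the $\p\bp$-lemma. After a free quotient of the kind considered in \cite{BTY}, both features disappear.

\begin{theorem}\label{ddbar}
There are infinitely many pairwise unlinked Calabi-Yau threefolds with fundamental group $\Z_2$ which satisfy the $\p\bp$-lemma, have $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=h^{2,1}=10$, and carry Chern-Ricci flat balanced metrics.
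\end{theorem}

These results do not decide whether all simply connected \textit{projective} Calabi-Yau threefolds are linked to each other, and they concern conifold transitions only, not more general geometric transitions.

The paper is organized as follows. In Section 2 we describe the class $\cE_d$, its metrics and the examples. In Section 3 we prove part (i) of Theorem \ref{closed}. In Section 4 we exclude conifold transitions and deduce Theorems \ref{main} and \ref{ddbar}.

\section{Elliptic bundles over K3 surfaces}

In this section we collect the properties of the threefolds we work with. We use the following facts on a K3 surface $S$ with holomorphic $2$-form $\sigma$ (see \cite{Hu}).
\begin{itemize}
\item The lattice $H^2(S,\Z)$ is unimodular of signature $(3,19)$. Its form, extended bilinearly, is denoted by a dot, and $\Pic(S)$ is the set of integral classes orthogonal to $\sigma$.
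\item The period map identifies the Kuranishi space of $S$ with an open subset of the quadric $\{\sigma\cdot\sigma=0\}\subseteq\mathbb{P}(H^2(S,\C))$.
\item If $\Pic(S)=0$ and $x$ is a real $(1,1)$-class with $x\cdot x>0$, then $x$ or $-x$ is a Kähler class.
\end{itemize}

\subsection{The class $\cE_d$}
Let $p:X\to S$ be a holomorphic principal bundle with group $E=\C/(\Z+\tau\Z)$, $\im\tau>0$. We identify $E$ with $T=\R^2/\Z^2$ through the basis $1,\tau$, and forms on $S$ with their pullbacks. Let $\xi_1,\xi_2$ be the real vector fields generating the two circle actions, and let $V_j=\xi_j^{1,0}$. Then $V_1$ is holomorphic and nowhere zero, and $V_2=\tau V_1$.

Patching local holomorphic trivializations gives a connection form $\theta=\theta_1+\tau\theta_2$ of type $(1,0)$, with $\theta_1,\theta_2$ real. The \textit{Euler classes} are $e_j=[d\theta_j]\in H^2(S,\Z)$. The curvature $F=d\theta$ has no $(0,2)$-part, hence
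\begin{equation}\label{Fsigma}
[F]=e_1+\tau e_2,\qquad F\wedge\sigma=0,
\end{equation}
and $\Omega=\theta\wedge\sigma$ is a holomorphic volume form on $X$. Integrating along the fibres we get
\begin{equation}\label{volume}
\int_X i\Omega\wedge\overline\Omega=2\im\tau\;(\sigma\cdot\overline\sigma).
\end{equation}

\begin{definition}
A threefold $X$ belongs to $\cE_d$ if it is the total space of such a bundle and $P=\Z e_1+\Z e_2$ is a primitive negative definite sublattice of $H^2(S,\Z)$, of rank two and with $\det(e_i\cdot e_j)=d$. We call $X$ \textit{general} if moreover $\Pic(S)=0$.
\end{definition}

\begin{remark}\label{trivialaction}
The group $E$ acts trivially on the Dolbeault cohomology of every holomorphic tensor bundle on $X$. Indeed, the Lie derivative along $\overline V_1$ equals $\bp\iota_{\overline V_1}+\iota_{\overline V_1}\bp$, so it vanishes in cohomology. The representation is therefore holomorphic, and it is constant because $E$ is compact. In particular these groups are computed by invariant forms.
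\end{remark}

\begin{lemma}\label{basic}
Let $X\in\cE_d$. Then:
\begin{itemize}
\item[(i)] $X$ is diffeomorphic to $20(S^2\times S^4)\#21(S^3\times S^3)$, and $p^*:H^2(S,\Z)\to H^2(X,\Z)$ is onto with kernel $P$;
\item[(ii)] $H^0(X,T_X)=\C V_1$, so that $E=\Aut^0(X)$ and $d$ is determined by $X$;
\item[(iii)] $p^*\sigma$ is not exact, and $H^0(X,\Lambda^2T_X)=0$;
\item[(iv)] if $X$ is general, then $H^1(X,\cO)=H^2(X,\cO)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The boundary map $\pi_2(S)\to\pi_1(E)$ is the pairing with $(e_1,e_2)$. It is onto because $P$ is primitive, so $X$ is simply connected. In the integral Leray spectral sequence, $d_2$ maps $H^1(E)$ isomorphically onto $P$, and in the complex
\begin{equation}\label{leray}
H^2(E)\longrightarrow H^2(S)\otimes H^1(E)\longrightarrow H^4(S)
\end{equation}
the first map is injective with primitive image and the second is onto. Hence $H^2(X)=H^2(S)/P\simeq\Z^{20}$, the group $H^3(X)\simeq\Z^{42}$ is the middle cohomology of \eqref{leray}, and $p^*H^4(S)=0$. Thus $X$ is spin with torsion-free homology, its cubic form vanishes, and $p_1(X)=p^*p_1(S)=0$. By Wall's classification \cite{W}, these data determine the diffeomorphism type.

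(ii) This follows from $0\to\cO_X\to T_X\to p^*T_S\to0$ and $H^0(S,T_S)=0$.

(iii) Since $\sigma\cdot\overline\sigma>0$ and $P$ is negative definite, $[\sigma]\notin P\otimes\C$, so $p^*\sigma$ is not exact. Now $\Lambda^2T_X\simeq\Omega^1_X$. A holomorphic $1$-form $\phi$ is invariant and $\phi(V_1)$ is constant, so $d\phi$ is the pullback of a holomorphic $2$-form on $S$. Being exact, it vanishes, and then $\phi=0$ because $X$ is compact and simply connected.

(iv) An invariant $(0,1)$-form can be written as $c\overline\theta+a$, with $c$ and $a$ defined on $S$. If it is $\bp$-closed, then $c$ is constant and $c\overline F^{0,2}+\bp a=0$, which gives $c\,[\overline F]\cdot\sigma=0$. If $[\overline F]\cdot\sigma$ were zero, \eqref{Fsigma} would give $P\subseteq\Pic(S)$. Hence $c=0$, and $a$ is $\bp$-exact as $H^1(S,\cO)=0$. So $H^1(X,\cO)=0$, and $H^2(X,\cO)=0$ by Serre duality.
\end{proof}

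\subsection{Chern-Ricci flat balanced metrics}
We will need a positive $(1,1)$-class on $S$ which depends polynomially on the periods. The space $P^\perp\subseteq H^2(S,\R)$ has signature $(3,17)$, so it contains a positive definite $3$-dimensional subspace $\Pi$, which we orient.

\begin{lemma}\label{cross}
Let $a,b$ be the orthogonal projections of $[\re\sigma],[\im\sigma]$ to $\Pi$, and let $x=a\times b\in\Pi$ be their cross product. Then $x$ is a real $(1,1)$-class orthogonal to $P$, and
\[
x\cdot x\geq\tfrac14(\sigma\cdot\overline\sigma)^2.
\]
\end{lemma}

\begin{proof}
We have $x\cdot\sigma=x\cdot(a+ib)=0$. The Gram matrix of $[\re\sigma],[\im\sigma]$ is $\frac12(\sigma\cdot\overline\sigma)\,\mathrm{Id}$. Since $\Pi^\perp$ is negative definite, the Gram matrix of $a,b$ is at least as large, and its determinant is $x\cdot x$.
\end{proof}

The next result extends the metrics of \cite{GP} to bundles whose curvature has a $(2,0)$-part.

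\begin{proposition}\label{metric}
Let $X\in\cE_d$, and suppose that $S$ has a Kähler class orthogonal to $P$. Then $X$ carries a Chern-Ricci flat balanced metric. This applies in particular to every general $X$.
\end{proposition}

\begin{proof}
Let $A$ be a closed real $(1,1)$-form on $S$ with $[A]\perp P$. Since $A\wedge\overline F$ has integral zero, there is a $(1,2)$-form $C$ on $S$ with $dC=-iA\wedge\overline F$. Then for every real function $f$ on $S$ the real $(2,2)$-form
\begin{equation}\label{Psi}
\Psi=A\wedge i\theta\wedge\overline\theta+\theta\wedge C+\overline\theta\wedge\overline C+f\,\sigma\wedge\overline\sigma
\end{equation}
is closed. Take $A$ to be Kähler, and consider the hermitian form $\alpha\mapsto\Psi\wedge i\alpha\wedge\overline\alpha/(i\Omega\wedge\overline\Omega)$ on $(1,0)$-covectors, in a coframe $\alpha_1,\alpha_2,\theta$ with $\alpha_1\wedge\alpha_2=\sigma$. Its upper $2\times2$ block is positive definite, and $f$ is simply added to the last diagonal entry. Hence there is a unique smooth $f$ for which the determinant is $1$, and for this $f$ the form is positive definite. By \cite{M} we have $\Psi=\omega^2$ for a hermitian metric $\omega$, which is balanced. The determinant is a constant multiple of $(\omega^3/i\Omega\wedge\overline\Omega)^2$, so $\omega$ is Chern-Ricci flat. The last claim follows from Lemma \ref{cross}.
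\end{proof}

\begin{example}\label{examples}
Let $S$ be the Kummer surface of a product of two elliptic curves, and let $\kappa$ be the fixed point free involution induced by $(z_1,z_2)\mapsto(-z_1+a_1,z_2+a_2)$, where $a_1,a_2$ are points of order two. Fix a $\kappa$-invariant Ricci-flat Kähler form $\chi$ on $S$ (\cite{Y}). We have $\kappa^*\sigma=-\sigma$, the invariant part of $H^2(S,\Z)$ has rank $10$, and $\Pic(S)$ has rank at least $18$. Thus
\[
N=\{L\in\Pic(S)\ |\ \kappa^*L\simeq L^{-1}\}
\]
is a primitive sublattice of rank at least $8$. It is orthogonal to $[\chi]$, hence negative definite.

For $L_1,L_2\in N$, take the principal $(\C^*)^2$-bundle $L_1^\times\times_SL_2^\times$ and push it forward by the homomorphism
\[
(\C^*)^2\to\C/(\Z+i\Z),\qquad (e^{2\pi iw_1},e^{2\pi iw_2})\mapsto w_1+iw_2.
\]
We obtain an elliptic bundle whose lattice $P$ is spanned by $L_1,L_2$. If $n_1,n_2,n_3$ are part of a basis of $N$, the lattices $P_k=\Z n_1+\Z(n_2+kn_3)$ are primitive and their discriminants $d_k$ tend to infinity. Passing to a subsequence, we get threefolds $X_k\in\cE_{d_k}$ with pairwise distinct $d_k$.

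On $X_k$ we choose $\theta$ so that $F$ is the $\chi$-harmonic $(1,1)$-form in its class. Then $F\wedge\chi=0$, and
\begin{equation}\label{GP}
\omega=\chi+\tfrac i2\theta\wedge\overline\theta
\end{equation}
is the Chern-Ricci flat balanced metric of \cite{GP}.
\end{example}

\subsection{Solutions of the Hull-Strominger system}\label{HS}
In the form considered in \cite{GS}, the system asks for a hermitian metric $\omega$, a holomorphic structure on the complex tangent bundle with Chern curvature $R$, and a hermitian holomorphic bundle with Chern curvature $\Theta$, such that
\[
\Theta\wedge\omega^2=0,\quad R\wedge\omega^2=0,\quad d(\|\Omega\|_\omega\omega^2)=0,\quad dd^c\omega=\alpha(\tr R\wedge R-\tr\Theta\wedge\Theta),
\]
where $dd^c=2i\p\bp$ and $\alpha$ is a non-zero constant. For completeness we recall the simplest case of the solution in \cite{GF}.

On $X_k$ take $\omega_u=u\chi+\frac i2\theta\wedge\overline\theta$, with $u$ a positive function on $S$, and take $\Theta=0$. Give the tangent bundle the holomorphic structure of $p^*T_S\oplus\cO$ through a smooth isometry, where $T_S$ has the metric $\chi$. The second equation holds because $R\wedge\chi=0$. The third holds because $\|\Omega\|_{\omega_u}\omega_u^2$ is a constant multiple of $u\chi^2+\chi\wedge i\theta\wedge\overline\theta$. The last one becomes the Poisson equation on $S$
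\[
dd^cu\wedge\chi=F\wedge\overline F+\alpha\tr R\wedge R.
\]
Since $\int_SF\wedge\overline F<0$ and $\int_S\tr R\wedge R=8\pi^2c_2(S)>0$, it is solvable for exactly one $\alpha$, which is positive. Adding a constant makes $u$ positive.

\section{The deformation argument}

The goal of this section is to prove part (i) of Theorem \ref{closed}.

\subsection{The strategy}
We first check that belonging to $\cE_d$ is an open condition, and that the general threefolds are dense. This reduces the theorem to the following statement over a disc $\Delta$, which we then prove in three steps.

\begin{proposition}\label{disc}
Let $\pi:\cX\to\Delta$ be a smooth family, and suppose that some fibre $X_{t_*}$ is a general member of $\cE_d$. Then every fibre belongs to $\cE_d$.
\end{proposition}

\subsection{Small deformations}
The first lemma is an equivariant form of the known stability of principal torus bundles (\cite{Ho}, \cite{Ca}).

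\begin{lemma}\label{open}
Let $X\in\cE_d$ be the fibre over $b$ of a smooth family. Over a neighbourhood of $b$, the action of $T$ on $X$ extends to a free fibrewise action by biholomorphisms of the total space, and this action makes every fibre a member of $\cE_d$.
\end{lemma}

\begin{proof}
It is enough to treat the Kuranishi family \cite{K}, which we construct with a $T$-invariant hermitian metric. Its complex structures are given by the unique small solutions of
\[
\phi(\eta)=\eta+\tfrac12\bp^*G[\phi(\eta),\phi(\eta)],
\]
where $G$ is the Green operator and $\eta$ is a small harmonic $T_X$-valued $(0,1)$-form. By Remark \ref{trivialaction} every such $\eta$ is $T$-invariant, and by uniqueness so is $\phi(\eta)$. Hence the original smooth action of $T$ preserves the complex structure of the family.

On a nearby fibre, the fields $V_j=\xi_j^{1,0}$ are holomorphic and nowhere zero. Lemma \ref{basic}(iii) and semicontinuity give $V_1\wedge V_2=0$. Thus $V_2/V_1$ is a holomorphic function, hence a constant $\tau'$ close to $\tau$, and the action is a free holomorphic action of $\C/(\Z+\tau'\Z)$. The quotient is the smooth manifold $S$ with a nearby complex structure, so it is a K3 surface, and the Euler classes have not changed.
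\end{proof}

\begin{lemma}\label{dense}
Every $X\in\cE_d$ is a fibre of a smooth family over a polydisc in which the general members of $\cE_d$ are dense.
\end{lemma}

\begin{proof}
Let $B$ be the locus in the Kuranishi space of $S$ where the period is orthogonal to $[F]$. It contains the origin by \eqref{Fsigma}, and it is smooth there because $[F]\notin\C[\sigma]$. We shrink it to a polydisc, and call $\cS\to B$ the family of K3 surfaces. The image of $e_1+\tau e_2$ in $H^2(\cS,\cO)$ is a section of the line bundle on $B$ with fibres $H^2(S_b,\cO)$, and it vanishes at every point. By the exact sequence
\[
0\to\Z+\tau\Z\to\cO_{\cS}\to\cO_{\cS}(E)\to0,
\]
where $\cO_{\cS}(E)$ is the sheaf of holomorphic maps to $E$, there is a principal $E$-bundle on $\cS$ with Euler classes $e_1,e_2$. Its restriction to $S$ is $X$, because $H^1(S,\cO)=0$.

Now $B$ is open in a quadric of rank at least $20$ inside the hyperplane $[F]^\perp$, so it spans that hyperplane. An integral class orthogonal to all the periods in $B$ is therefore a multiple of $e_1+\tau e_2$, and it must be zero since $\tau\notin\R$. Hence $\Pic(S_b)=0$ outside a countable union of hypersurfaces.
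\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}(i), assuming Proposition \ref{disc}]
By Lemma \ref{open}, the set of points of the base whose fibre is in $\cE_d$ is open. Let $X$ be the fibre over a point of its closure, and let $(K,0)$ be the reduced Kuranishi space of $X$. There are points of $K$ arbitrarily close to $0$ with fibre in $\cE_d$. The Kuranishi family is complete at all points near $0$ (\cite{K}), so Lemma \ref{dense} gives a sequence $b_n\to0$ in $K$ whose fibres are general.

Take a resolution $\tilde K\to K$. Up to a subsequence, lifts of the $b_n$ converge to a point $\tilde0$ over $0$. In a coordinate ball centred at $\tilde0$ there is a linear disc through $\tilde0$ and one of these lifts. Proposition \ref{disc}, applied to the family pulled back to this disc, gives $X\in\cE_d$. So our set is also closed.
\end{proof}

\subsection{Limits - Step 1}
We start the proof of Proposition \ref{disc} by extending the torus action to all fibres outside a discrete set. We trivialize $\cX\simeq M\times\Delta$ smoothly, and identify the cohomology of each $X_t$ with that of $M$. Let $U$ be a small disc around $t_*$ over which Lemma \ref{open} applies.

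The sheaves $\pi_*T_{\cX/\Delta}$ and $\pi_*K_{\cX/\Delta}$ are coherent and torsion-free, and they have rank one on $U$. Hence they are free of rank one on $\Delta$. Let $W$ and $\Omega$ be generators. Neither vanishes identically on a fibre $X_{t_0}$, since it would otherwise be divisible by $t-t_0$. Therefore the relative holomorphic $2$-form
\[
s:=\iota_W\Omega
\]
does not vanish identically on any fibre. It is fibrewise closed over $U$, hence over $\Delta$. The relative holomorphic de Rham complex resolves $\pi^{-1}\cO_\Delta$, so the classes $[\Omega_t]\in H^3(M,\C)$ and $[s_t]\in H^2(M,\C)$ are holomorphic functions of $t\in\Delta$.

Over $U$ we have $V_j=\lambda_j(t)W$ with $\lambda_j$ holomorphic. Let $I_j:H^3(M,\C)\to H^2(M,\C)$ be the pullback by the $j$-th circle action $S^1\times X_t\to X_t$, followed by integration along $S^1$. By homotopy invariance it does not depend on $t\in U$. On invariant forms it is the contraction with $\xi_j$, so
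\begin{equation}\label{slant}
I_j[\Omega_t]=\lambda_j(t)[s_t].
\end{equation}
By Lemma \ref{basic}(iii) we have $[s_t]\neq0$ on $U$. Hence \eqref{slant} extends $\lambda_1,\lambda_2$ to meromorphic functions on $\Delta$, for which it continues to hold. Let $Z$ be the discrete set of their poles, and let $\Delta'=\Delta\setminus Z$.

The flow of $W$ is defined for all complex times, as the fibres are compact. The holomorphic self-maps $\exp(\lambda_jW)$ of the connected manifold $\pi^{-1}(\Delta')$ are the identity over $U$, hence everywhere. Thus
\[
(a_1,a_2)\longmapsto\exp\big((a_1\lambda_1+a_2\lambda_2)W\big)
\]
is a fibrewise action of $T$ on $\pi^{-1}(\Delta')$. Parallel transport for a $T$-invariant horizontal distribution identifies all these fibres equivariantly, so the action is free. In particular $W$ has no zeros over $\Delta'$, and $\lambda_1,\lambda_2$ are linearly independent over $\R$ there. Local holomorphic slices transverse to $W$ make the quotient a smooth family of surfaces $S_t$ over $\Delta'$, and these are K3 surfaces because $S_{t_*}$ is. We conclude that
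\[
X_t\in\cE_d\qquad\text{for all }t\in\Delta'.
\]

It remains to prove that $Z$ is empty. After changing the coordinate on $\Delta$, suppose by contradiction that $0\in Z$. The function $\tau=\lambda_2/\lambda_1$ takes values in the upper half plane on $\Delta'$, so it extends holomorphically across $0$. Therefore \textit{$\lambda_1$ has a pole at $0$}.

\subsection{Limits - Step 2}
In this step we construct positive classes on the surfaces $S_t$ and compute their Gauduchon degree. Write $p_t:X_t\to S_t$ for the projection. The classes $e_1,e_2$ are flat sections of the local system $H^2(S_t,\R)$ on $\Delta'$, and $p_t^*$ identifies $P^\perp$ with $H^2(M,\R)$. Hence this local system is constant, and $H^2(M,\R)$ inherits a form of signature $(3,17)$ independent of $t$.

Define $\sigma_t$ on $S_t$ by
\begin{equation}\label{sigmat}
p_t^*\sigma_t=\iota_{V_1}\Omega_t=\lambda_1(t)s_t.
\end{equation}
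Its pairing with a non-zero integral class is holomorphic on $\Delta'$ and does not vanish at $t_*$. So $X_t$ is general for all but countably many $t\in\Delta'$. The function $\int_{X_t}i\Omega_t\wedge\overline\Omega_t$ is continuous and positive on $\Delta$, and $\tau$ is bounded near $0$. By \eqref{volume} there is $c_0>0$ such that
\begin{equation}\label{lowerv}
v(t):=\sigma_t\cdot\overline\sigma_t\geq c_0\qquad\text{for small }t\neq0.
\end{equation}

Fix an oriented positive $3$-space $\Pi\subseteq P^\perp=H^2(M,\R)$, and let $x_t\in\Pi$ be the class given by Lemma \ref{cross}. By \eqref{slant} and \eqref{sigmat}, the $P^\perp$-component of $[\sigma_t]$ is $I_1[\Omega_t]$, which is holomorphic on the whole disc. Hence $x_t$ extends smoothly across $0$. We choose closed real $2$-forms $\alpha_1,\alpha_2,\alpha_3$ on $\cX$ representing a basis of $\Pi$, and write
\[
p_t^*x_t=\sum_lx^l(t)[\alpha_l],
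\]
with $x^l$ smooth real functions on $\Delta$.

By Lemma \ref{basic}(iv) and semicontinuity, the coherent sheaf $R^2\pi_*\cO_{\cX}$ vanishes near $t_*$. It is therefore a torsion sheaf, and its stalk at $0$ is annihilated by some power $t^N$. The forms $\alpha_l^{0,2}$ are $\bp$-closed on $\cX$. So over a small disc $\Delta_\varepsilon$ around $0$, containing no other point of $Z$, there are smooth $(0,1)$-forms $b_l$ on the total space with
\[
t^N\alpha_l^{0,2}=\bp b_l.
\]
It follows that, for $0<|t|<\varepsilon$,
\[
\beta_t:=\sum_lx^l(t)\Big(\alpha_l|_{X_t}-2\re\big(t^{-N}db_l|_{X_t}\big)\Big)
\]
is a closed real $(1,1)$-form on $X_t$ in the de Rham class $p_t^*x_t$.

Now choose hermitian metrics $\omega_t$ on $X_t$ with $\p\bp\omega_t^2=0$, depending smoothly on $t\in\Delta_\varepsilon$, including $t=0$. These exist, as in \cite{P}: for a smooth family of hermitian metrics $\gamma_t$, the kernel of the elliptic operator $f\mapsto i\p\bp(f\gamma_t^2)$ is spanned by a positive function by \cite{G}, and a kernel of constant dimension varies smoothly. Define
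\[
D(t):=\int_{X_t}\beta_t\wedge\omega_t^2,\qquad0<|t|<\varepsilon.
\]

\begin{lemma}\label{average}
The integral $\int_0^{2\pi}D(re^{i\vartheta})\,d\vartheta$ stays bounded as $r\to0$.
\end{lemma}

\begin{proof}
We have $D(t)=\re(t^{-N}g(t))$, where
\[
g(t)=\sum_lx^l(t)\int_{X_t}(t^N\alpha_l-2\,db_l)\wedge\omega_t^2
\]
is smooth on $\Delta_\varepsilon$. By Taylor's formula $g(t)=\sum_{a+b<N}g_{ab}t^a\overline t^{\,b}+O(|t|^N)$. Each monomial $t^{a-N}\overline t^{\,b}$ with $a+b<N$ has angular frequency $a-N-b<0$, so its integral on a circle vanishes. The remainder contributes a bounded term.
\end{proof}

\subsection{Limits - Step 3}
In the last step we show that the degree dominates the period $\lambda_1$.

\begin{lemma}\label{lower}
There is $c>0$ such that $|D(t)|\geq c\,|\lambda_1(t)|$ for all small $t\neq0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $X_t$ is general. Then one of $\pm x_t$ is a Kähler class on $S_t$. By Yau's theorem \cite{Y} and Lemma \ref{cross}, it contains a Kähler form $\chi_t$ with
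\begin{equation}\label{yau}
\chi_t^2=\frac{x_t\cdot x_t}{v(t)}\,\sigma_t\wedge\overline\sigma_t\geq\frac{v(t)}4\,\sigma_t\wedge\overline\sigma_t.
\end{equation}
Put $\eta=p_t^*\chi_t$. For the appropriate sign, $\eta\mp\beta_t$ is an exact real $(1,1)$-form, so it equals $d(a+\overline a)$ with $a$ a $\bp$-closed $(0,1)$-form. By Lemma \ref{basic}(iv) we have $a=\bp f$, and hence $\eta\mp\beta_t=\p\bp(f-\overline f)$. Since $\p\bp\omega_t^2=0$ and $\eta\geq0$, this gives
\[
|D(t)|=\int_{X_t}\eta\wedge\omega_t^2.
\]
If $\mu_1,\mu_2,0$ are the eigenvalues of $\eta$ with respect to $\omega_t$, then
\[
\left(\frac{\eta\wedge\omega_t^2}{\omega_t^3}\right)^2=\frac{(\mu_1+\mu_2)^2}9\geq\frac{\mu_1\mu_2}3=\frac{\eta^2\wedge\omega_t}{\omega_t^3}.
\]
Combining this with \eqref{sigmat}, \eqref{lowerv} and \eqref{yau}, we obtain
\[
|D(t)|\geq\frac{\sqrt{c_0}}2\,|\lambda_1(t)|\int_{X_t}\left(\frac{s_t\wedge\overline s_t\wedge\omega_t}{\omega_t^3}\right)^{1/2}\omega_t^3.
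\]
The last integral is a constant multiple of the $L^1$-norm of $s_t$. It is continuous at $t=0$, and it is positive there because $s_0\not\equiv0$.
\end{proof}

Since $\lambda_1$ has no zeros on $\Delta'$, Lemma \ref{lower} shows that the continuous function $D$ has no zeros on a small punctured disc, so it has constant sign there. Thus
\[
c\int_0^{2\pi}|\lambda_1(re^{i\vartheta})|\,d\vartheta\leq\left|\int_0^{2\pi}D(re^{i\vartheta})\,d\vartheta\right|,
\]
and the right-hand side is bounded by Lemma \ref{average}. This contradicts the fact that $\lambda_1$ has a pole at $0$. Hence $Z$ is empty, which proves Proposition \ref{disc} and part (i) of Theorem \ref{closed}.

\section{Conifold transitions}

We now show that the threefolds in $\cE_d$ can be neither contracted nor degenerated to a nodal Calabi-Yau threefold, and then draw the consequences.

\subsection{Contractions and nodal degenerations}

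\begin{proof}[Proof of Theorem \ref{closed}(ii)]
Suppose that $C\subseteq X$ is a $(-1,-1)$-curve. Its normal bundle has no non-zero sections, so $V_1$ is tangent to $C\simeq\mathbb{P}^1$ and must vanish somewhere, which is impossible. Hence $X$ is not a small resolution of a nodal threefold.

Suppose next that $X$ is a smooth fibre of the family $\pi:\cX\to\Delta$ of a conifold transition. By part (i), $X_t\in\cE_d$ for all $t\neq0$. Near the $l$-th node of $X_0$ the family has the form
\[
z_1^2+z_2^2+z_3^2+z_4^2=f_l(t),
\]
where $f_l$ vanishes at $0$ to a finite order $k_l\geq1$. Let $\delta_l=f_l(t)^{1/2}S^3\subseteq X_t$ be the vanishing spheres. They are disjoint, and the monodromy $h$ is supported near them. Every $2$-cycle can be moved away from them, so $h$ acts trivially on $H^2(X_t,\Q)$. On $H_3(X_t,\Q)$ it is given by the Picard-Lefschetz formula
\begin{equation}\label{PL}
h^m(\gamma)=\gamma\pm m\sum_lk_l\langle\gamma,\delta_l\rangle\delta_l,\qquad m\geq1,
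\end{equation}
with one overall sign.

We claim that $h$ has finite order on $H^3(X_t,\Q)$. By Lemmas \ref{basic}(ii) and \ref{open}, the fibrations $p_t:X_t\to S_t$ are intrinsic and form a locally trivial family over the punctured disc. So $h$ acts on their Leray spectral sequence. Its action on $H^2(S_t,\Z)$ is an isometry preserving $P=\ker p_t^*$. It has finite order on the definite lattice $P$, and it is trivial on $P^\perp$, which injects into $H^2(X_t,\Q)$. Since $H^1(E,\Q)\simeq P\otimes\Q$ through $d_2$, the monodromy has finite order on the middle term of \eqref{leray}, and the claim follows.

By \eqref{PL} we now have $\sum_lk_l\langle\gamma,\delta_l\rangle\delta_l=0$ for every $\gamma$. Pairing with $\gamma$ gives $\sum_lk_l\langle\gamma,\delta_l\rangle^2=0$. By Poincaré duality, every $\delta_l$ is zero in $H_3(X_t,\Q)$.

On the other hand, the direct image of the relative dualizing sheaf is free of rank one. As in Step 1, a generator $\Omega$ restricts to a non-zero section on $X_0$, and this section is nowhere zero because the dualizing sheaf of $X_0$ is trivial. Near a node we thus have $\Omega_t=u(z,t)\,dz_1\wedge dz_2\wedge dz_3/z_4$ with $u(0,0)\neq0$, and rescaling $z$ by $f_l(t)^{1/2}$ gives
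\[
\int_{\delta_l}\Omega_t=\pm f_l(t)\big(2\pi^2u(0,0)+o(1)\big)\neq0
\]
for small $t\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the threefolds $X_k\in\cE_{d_k}$ of Example \ref{examples}, whose diffeomorphism type is given by Lemma \ref{basic}(i). By Theorem \ref{closed}, every threefold linked to $X_k$ belongs to $\cE_{d_k}$. These classes are disjoint by Lemma \ref{basic}(ii), which proves (i). Their members have $b_2=20$ and vanishing cubic form, which proves (ii). Part (iii) was checked in Example \ref{examples} and Section \ref{HS}.
\end{proof}

\begin{remark}
By Lemmas \ref{basic}(iv) and \ref{dense} and Proposition \ref{metric}, each $X_k$ deforms to a Chern-Ricci flat balanced threefold with $H^1(\cO)=H^2(\cO)=0$. So adding this customary vanishing to the definition of a Calabi-Yau threefold does not make the web connected.
\end{remark}

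\subsection{Threefolds satisfying the $\p\bp$-lemma}
We conclude by proving Theorem \ref{ddbar}, with the notation of Example \ref{examples}. We first lift the involution $\kappa$.

For $L\in N$ there is a biholomorphism $\kappa_L$ of $L^\times$ covering $\kappa$, with $\kappa_L(cy)=c^{-1}\kappa_L(y)$ for $c\in\C^*$, and it is unique up to a constant. Its square is the multiplication by a constant $\epsilon(L)$, independent of this choice. Since $\kappa_L$ commutes with its square, $\epsilon(L)=\pm1$. The homomorphism $\epsilon:N\to\{\pm1\}$ factors through a homomorphism $N\to\Z$, whose kernel is primitive of rank at least $7$. We choose $n_1,n_2,n_3$ as part of a basis of this kernel.

Then $(\kappa_{L_1},\kappa_{L_2})$ induces a fixed point free involution $\tilde\kappa$ of $X_k$, which covers $\kappa$ and inverts the action of $E$. As $\kappa^*F=-F$, the form $\tilde\kappa^*\theta+\theta$ is a closed $(1,0)$-form on $S$, so $\tilde\kappa^*\theta=-\theta$.

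\begin{proof}[Proof of Theorem \ref{ddbar}]
Let $Y_k=X_k/\tilde\kappa$. It has fundamental group $\Z_2$, and both $\Omega=\theta\wedge\sigma$ and the metric \eqref{GP} descend to it. Deformations, flops and conifold transitions preserve the fundamental group, and when this is finite they lift to the universal covers, locally on the base of each family. Hence the $Y_k$ are pairwise unlinked, by Theorem \ref{closed} and Lemma \ref{basic}(ii).

By Remark \ref{trivialaction}, the Dolbeault cohomology of $Y_k$ is that of the $\tilde\kappa$-invariant part of $\mathcal A^{\bullet,\bullet}(S)\otimes\Lambda(\theta,\overline\theta)$, where $\bp\theta=F$ and $\bp\,\overline\theta=0$. This complex is the mapping cone of the multiplication by $F$ on $\mathcal A^{\bullet,\bullet}(S)\otimes\Lambda(\overline\theta)$. Let $H^\pm$ be the eigenspaces of $\kappa$ on the complex harmonic $2$-forms of $S$. Then $H^+$ has dimension $10$ and type $(1,1)$, while $H^-$ has Hodge numbers $(1,10,1)$ and contains $F$. The long exact sequence of the cone shows that, apart from $1$ and $\Omega\wedge\overline\Omega$, the cohomology is the direct sum of four spaces, with leading terms
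\begin{itemize}
\item[(a)] $\eta$, for $\eta\in H^+$;
\item[(b)] $\theta\wedge\eta$, for $\eta\in H^-$ with $\eta\cdot F=0$;
\item[(c)] $\overline\theta\wedge\eta$, for $\eta\in H^-/\C F$;
\item[(d)] $\eta\wedge i\theta\wedge\overline\theta$, for $\eta\in H^+$.
\end{itemize}
This gives the stated Hodge numbers.

All these classes have $d$-closed representatives of pure type, which we make $\tilde\kappa$-invariant by averaging. This is clear for (a). In (b), the form $\theta\wedge\eta$ is closed if $\eta$ has type $(2,0)$ or $(0,2)$. If $\eta$ has type $(1,1)$, we add a $(2,1)$-form $\beta$ on $S$ with $d\beta=-F\wedge\eta$. Since $F\cdot\overline F\neq0$, the space $\{\eta\in H^-\,|\,\eta\cdot\overline F=0\}$ is a complement of $\C F$, so the conjugates of the representatives of (b) represent (c). For (d) we use the real forms \eqref{Psi}, with $f=0$ and $A$ running through a real basis of $H^+$.

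We have thus found a bigraded space $\mathcal K$ of closed forms on $Y_k$, stable under conjugation, which maps isomorphically onto the Dolbeault cohomology. Hence the Frölicher spectral sequence degenerates at $E_1$, and the Hodge filtration is the one induced by the bigrading of $\mathcal K$, so it is opposed to its conjugate. These two conditions are equivalent to the $\p\bp$-lemma by \cite[(5.21)]{DGMS}.
\end{proof}

\end{document}
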